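\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dcS}{dc\mathcal{S}}
\newcommand{\dcPS}{dc\mathcal{PS}}
\newcommand{\central}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Distal systems do not detect recurrence, and the local\\ structure of sets of pointwise recurrence}
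\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a set of positive integers that is not a set of measurable recurrence, yet along which every orbit of every minimal distal, or even point-distal, system is dense. In combinatorial terms, there are sets of density arbitrarily close to $1/2$ whose difference sets contain no set of visit times of any such system. This extends theorems of K\v{r}\'{\i}\v{z} and Griesmer from group rotations to all towers of isometric and almost one-to-one extensions. It fails once a single proximal extension is allowed. The main tool is a principle that turns Bohr density of an idempotent filter into density of all orbits in point-distal systems. We also determine the structure of the dynamically central piecewise syndetic sets of Glasscock and Le, and we answer their question of whether this family is idempotent.
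\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Testing set recurrence with points}

For a topological dynamical system $(X,T)$, a point $x\in X$, and a set $U\subseteq X$, write
\[
R(x,U)=\{n\in\N \mid T^nx\in U\}.
\]
Fix a class of minimal systems. A set $S\subseteq\N$ is a \emph{set of pointwise recurrence} for this class if it meets $R(x,U)$ whenever $(X,T)$ is in the class and $U$ is a neighborhood of $x$. It is \emph{dynamically thick} for the class if it meets $R(x,U)$ for every $x$ and every nonempty open $U$, that is, if all orbits along $S$ are dense. When no class is named, the class of all minimal systems is meant.

For a probability measure preserving system $(X,\mu,T)$ and a measurable set $E$, write
\[
R(E,E)=\{n\in\N\mid \mu(E\cap T^{-n}E)>0\}.
\]
A \emph{set of measurable recurrence} is one that meets $R(E,E)$ whenever $\mu(E)>0$. Equivalently, it meets $A-A$ for every $A\subseteq\N$ of positive upper Banach density.

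\subsubsection{Motivation: the structure of difference sets}

A classical problem is to find the simplest dynamical objects that every difference set must contain. F{\o}lner \cite{Folner} showed that if $A$ has positive upper Banach density, then $A-A$ contains a Bohr neighborhood of zero apart from an exceptional set of density zero. Related local results appear in \cite{BFW,BDGL}. K\v{r}\'{\i}\v{z} \cite{Kriz} showed that the exceptional set cannot be removed, and Griesmer \cite{Griesmer} showed that $A-A$ need not contain a Bohr neighborhood of any integer.

The exceptional set does disappear if rotations are replaced by arbitrary minimal systems. Glasscock and Le \cite{GL1} proved that sets of pointwise recurrence are sets of measurable recurrence, indeed of polynomial multiple recurrence. This answered a question of Host, Kra, and Maass \cite[Question 2.14]{HKM}, and it shows that $A-A$ always contains a set $R(x,U)$ coming from a minimal system.

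How complicated must that system be? The natural class between rotations and all minimal systems is that of distal systems. It contains all nilsystems and all iterated compact group extensions. Its return-time sets also share a key feature with difference sets: they are IP$^*$, meaning that they meet every IP set. By a theorem of Furstenberg \cite[Theorem 9.11]{Furstenberg81}, having IP$^*$ return times characterizes distal points.

\subsubsection{Pointwise recurrence for distal systems in the literature}

Host, Kra, and Maass \cite[Question 3.11]{HKM} asked whether every set of pointwise recurrence for distal systems is an IP set. Koutsogiannis, Le, Moreira, Pavlov, and Richter \cite{KLMPR} found a counterexample, and Glasscock and Le \cite[Theorem C]{GL2} found one that is dynamically thick. Since IP sets are sets of measurable recurrence, the following is a much weaker form of that question.

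\begin{question}\label{q:main}
Is every set of pointwise recurrence for distal systems a set of measurable recurrence?
\end{question}

The example in \cite{GL2} cannot settle this, because dynamically thick sets are sets of measurable recurrence. Nor is it enough to have a Bohr dense set. For instance, $\{n \mid \|n^2\sqrt2\|>1/4\}$ is Bohr dense but misses a return-time set of a distal system on the $2$-torus.

\subsubsection{Main results: which systems detect recurrence}

A minimal homeomorphism is \emph{point-distal} if it has at least one distal point. Besides minimal distal systems, this class includes the Sturmian, Toeplitz, and Thue--Morse systems. Our main theorem, proved in Section \ref{sec:construction}, answers Question \ref{q:main} negatively for this larger class.

\begin{Maintheorem}\label{thm:A}
For every $\eps>0$, there is a set $A\subseteq\N$ of asymptotic density at least $1/2-\eps$ such that $\N\setminus(A-A)$ is dynamically thick for point-distal systems. In particular, a set of pointwise recurrence for distal systems need not be a set of measurable recurrence.
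\end{Maintheorem}

The constant $1/2$ is optimal, since $A-A\supseteq\N$ when $A$ has density greater than $1/2$. Restricted to group rotations, Theorem \ref{thm:A} is Griesmer's theorem.

Theorem \ref{thm:A} also marks a limit of the main result of \cite{GL1}, which says that each member of a syndetic, idempotent filter contains the return times of a uniformly recurrent point. In view of Furstenberg's theorem, one might expect each member of an IP$^*$, idempotent filter to contain the return times of a distal point of a homeomorphism. This is false, because the sets $R(E,E)$ all lie in such a filter \cite[Lemma 5.2]{GL1}.

We do not treat point-distal systems one at a time. We build idempotency into the set and apply the following principle, proved in Section \ref{sec:principle}. The definitions are in Section \ref{sec:prelims}.

\begin{Maintheorem}\label{thm:B}
Let $\F$ be an idempotent filter on $\N$. If every member of $\F$ is Bohr dense, then every member of $\F$ is dynamically thick for point-distal systems.
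\end{Maintheorem}

Point-distal systems are factors of towers of isometric and almost one-to-one extensions. The next step in the structure theory of minimal systems is to allow proximal extensions. We show in Section \ref{sec:proximal} that one of these is already enough to detect recurrence.

\begin{Maintheorem}\label{thm:C}
Every set of pointwise recurrence for minimal proximal extensions of group rotations is a set of measurable recurrence.
\end{Maintheorem}

\subsection{The local structure of sets of pointwise recurrence}

Following \cite{GL1,GL2}, a set is \emph{dynamically central syndetic} if it contains $R(x,U)$ for some point $x$ of a minimal system and some neighborhood $U$ of $x$. The intersection of such a set with a set of pointwise recurrence is \emph{dynamically central piecewise syndetic}. These two families are denoted $\dcS$ and $\dcPS$, and $\central$ denotes the family of central sets. The family $\dcPS$ is the partition regular, local counterpart of pointwise recurrence.

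Glasscock and Le \cite[Theorem F]{GL2} identified the non-centered version of $\dcPS$ with the family of piecewise syndetic sets. They placed $\dcPS$ itself strictly between the central and the piecewise syndetic sets. Our next theorem, proved in Section \ref{sec:structure}, describes it exactly. Here $K(\beta\N)$ is the set of minimal ultrafilters.

\begin{Maintheorem}\label{thm:D}
For $A\subseteq\N$, the following are equivalent.
\begin{enumerate}
\item[(1)] The set $A$ is dynamically central piecewise syndetic.
\item[(2)] There are a minimal system $(X,T)$, open sets $V_1,V_2,\ldots\subseteq X$, a point $x\in\overline{\bigcup_iV_i}$, and thick sets $H_1,H_2,\ldots\subseteq\N$ such that
\[
A\supseteq\bigcup_{i=1}^\infty\big(R(x,V_i)\cap H_i\big).
\]
\item[(3)] The set $A$ is the intersection of a dynamically central syndetic set and a dynamically thick set.
\item[(4)] The set $A$ belongs to an ultrafilter $p\in\overline{K(\beta\N)}$ such that $p+u=u$ for some $u\in K(\beta\N)$.
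\end{enumerate}
\end{Maintheorem}

Condition (3) says that every set of pointwise recurrence agrees with a dynamically thick set along some return-time set. Condition (4) parallels the description of central sets as members of minimal idempotents, which is the case $p=u$.

Glasscock and Le \cite[Question 7.6]{GL2} asked whether $\dcPS$ is idempotent, and they suggested the stronger inclusion $\dcPS\subseteq\dcS+\dcPS$. Both statements follow from Theorem \ref{thm:D}.

\begin{Maintheorem}\label{thm:E}
If $A$ is dynamically central piecewise syndetic, then $\{n\in\N\mid A-n\text{ is central}\}$ is dynamically central syndetic. Thus
\[
\dcPS\subseteq\dcS+\central\subseteq\dcS+\dcPS\subseteq\dcPS+\dcPS.
\]
\end{Maintheorem}

\subsection{Organization of the paper}

Section \ref{sec:prelims} fixes notation and states the results we quote. Theorems \ref{thm:B}, \ref{thm:A}, and \ref{thm:C} are proved, in that order, in Sections \ref{sec:principle}--\ref{sec:proximal}. Section \ref{sec:structure} is independent of these and contains the proofs of Theorems \ref{thm:D} and \ref{thm:E}. Section \ref{sec:questions} lists problems that we do not resolve.

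\section{Preliminaries}\label{sec:prelims}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$, $\T=\mathbb{R}/\Z$, and $e(t)=e^{2\pi it}$. For $\alpha\in\T^d$, the number $\|\alpha\|$ is the largest distance from a coordinate of $\alpha$ to $0$. The left shift on a sequence space is denoted $\sigma$.

\subsection{Families of positive integers}

For $A\subseteq\N$ and $n\in\N$, put $A-n=\{m\in\N\mid m+n\in A\}$. A set is \emph{syndetic} if it has bounded gaps, \emph{thick} if it contains arbitrarily long intervals, and \emph{piecewise syndetic} if it contains the intersection of a syndetic set and a thick set. An \emph{IP set} is one containing the set $\mathrm{FS}(x_i)_{i\ge1}$ of all nonempty finite sums of distinctly indexed terms of some sequence in $\N$.

The sum of two upward-closed families $\F$ and $\G$ is
\[
\F+\G=\big\{A\subseteq\N \;\big|\; \{n\mid A-n\in\G\}\in\F\big\}.
\]
It is monotone in both arguments. The family $\F$ is \emph{idempotent} if $\F\subseteq\F+\F$.

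For $c\in\Z$, $\alpha\in\T^d$, and $\eta>0$, define the \emph{Bohr set}
\[
B(c,\alpha,\eta)=\{n\in\N\mid\|(n-c)\alpha\|<\eta\}.
\]
A subset of $\N$ is \emph{Bohr dense} if it meets every Bohr set.

\subsection{Topological dynamics}

A \emph{system} $(X,T)$ is a continuous self-map of a nonempty compact metric space. It is \emph{minimal} if every orbit is dense. In that case $R(x,U)$ is syndetic for all $x$ and all nonempty open $U$. A point is \emph{uniformly recurrent} if it lies in a minimal subsystem. Points $x,y$ are \emph{proximal} if $\inf_{n\in\N}d(T^nx,T^ny)=0$, and a point is \emph{distal} if it is proximal to no other point. A system is \emph{distal} if all of its points are. Distal systems are invertible and are unions of minimal subsystems. For minimal homeomorphisms, taking the infimum over $\Z$ instead of $\N$ gives the same distal points.

Let $\pi:X\to Y$ be a factor map of minimal, invertible systems. It is
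\begin{itemize}
\item \emph{proximal} if any two points in the same fiber are proximal;
\item \emph{almost one-to-one} if the points $x$ with $\pi^{-1}(\pi x)=\{x\}$ are dense in $X$;
\item a \emph{group extension} if a compact group $K$ acts continuously and freely on $X$ on the right, commutes with $T$, and has the fibers of $\pi$ as its orbits;
\item \emph{isometric} if some minimal group extension $\tilde X\to Y$ factors through $\pi$.
\end{itemize}
The last definition agrees with the usual one; see \cite[Chapter 14]{Auslander}. We allow $\tilde X$ to be non-metrizable, since the lemmas in Section \ref{sec:principle} do not use a metric.

\begin{theorem}[Veech \cite{Veech}, Ellis \cite{Ellis}]\label{thm:veech}
Every point-distal system is a factor of a minimal system obtained from the one-point system by a transfinite sequence of isometric extensions and almost one-to-one extensions, with inverse limits taken at limit ordinals.
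\end{theorem}

A minimal equicontinuous system, metrizable or not, is a rotation on a compact abelian group. In such a system, $R(x,U)$ contains a Bohr set for every $x$ and every nonempty open $U$.

\subsection{Dynamics and ultrafilters}

The sum of families makes the space $\beta\N$ of ultrafilters a semigroup. For $A\subseteq\N$, put $\overline A=\{p\in\beta\N\mid A\in p\}$. If $\F$ is a proper, idempotent filter, then $\overline\F=\bigcap_{A\in\F}\overline A$ is nonempty and compact. It is a semigroup, since $\F\subseteq\F+\F\subseteq p+q$ for $p,q\in\overline\F$.

For a system $(X,T)$, let $T^px$ denote the limit of $T^nx$ along $p$. The map $p\mapsto T^px$ is continuous, $T^{p+q}x=T^pT^qx$, and the maps $T^p$ commute with continuous equivariant maps. The set $K(\beta\N)$ is the union of the minimal left ideals of $\beta\N$. We use the following standard facts from \cite[Chapters 1, 2, 4, and 19]{HS}.

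\begin{enumerate}
\item[(U1)] A set $A$ is piecewise syndetic if and only if $\overline A$ meets $K(\beta\N)$, or equivalently its closure. It is thick if and only if $\overline A$ contains a minimal left ideal.
\item[(U2)] A point $x$ is uniformly recurrent if and only if $T^ux=x$ for some idempotent $u\in K(\beta\N)$.
\item[(U3)] The set $K(\beta\N)$ is a union of groups. For every idempotent $u\in K(\beta\N)$ and every minimal left ideal $L$, there is an idempotent $v\in L$ with $u+v=v$. Every idempotent $v\in L$ satisfies $q+v=q$ for all $q\in L$.
\item[(U4)] A minimal left ideal $L$ with the map $q\mapsto1+q$ is a minimal, non-metrizable system. For any point $x$ of a minimal system $X$, the map $q\mapsto T^qx$ is a factor map from $L$ onto $X$.
\end{enumerate}

Idempotents fix every point of a group rotation, so (U2) has the following consequence.

\begin{enumerate}
\item[(U5)] If $x$ is uniformly recurrent and $z$ is a point of a group rotation, then $(x,z)$ is uniformly recurrent.
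\end{enumerate}

\subsection{Dynamically large sets}

We need three results on the families defined in the introduction.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 3.6]{GL1}} If $(X,T)$ is minimal, $U\subseteq X$ is open, and $x\in\overline U$, then $R(x,U)$ is dynamically central syndetic.
\item[(b)] \textup{\cite[Theorem F]{GL2}} Dynamically central piecewise syndetic sets are piecewise syndetic.
\item[(c)] \textup{(Huang, Shao, and Ye; see \cite[Lemma 2.11]{GL2})} A set is central if and only if it contains the intersection of a dynamically central syndetic set and a thick set.
\end{enumerate}
\end{theorem}

\section{Idempotent filters and point-distal systems}\label{sec:principle}

Throughout this section, $\F$ is an idempotent filter whose members are Bohr dense. For a point $x$ of a minimal, invertible system $(X,T)$, define
\[
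O(x)=\{T^px\mid p\in\overline\F\}.
\]
This set is closed, it satisfies $O(Tx)=TO(x)$, and a factor map $\pi$ sends it onto $O(\pi x)$. Since $\overline\F$ is a semigroup,
\begin{equation}\label{eq:transitive}
x'\in O(x)\quad\Longrightarrow\quad O(x')\subseteq O(x).
\end{equation}
Call the system \emph{$\F$-minimal} if $O(x)=X$ for every $x\in X$. We show that this property survives every step in Theorem \ref{thm:veech}.

\subsection{First results}

\begin{lemma}\label{lem:easy}
Minimal equicontinuous systems are $\F$-minimal. The class of $\F$-minimal systems is closed under factors, almost one-to-one extensions, and inverse limits of towers.
\end{lemma}

\begin{proof}
Let $X$ be minimal and equicontinuous, and let $x,x'\in X$. Every $A\in\F$ is Bohr dense, so the compact set $\{p\in\overline A\mid T^px=x'\}$ is nonempty. These sets have the finite intersection property. Hence $x'\in O(x)$.

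The claim about factors is immediate. If $\pi:X\to Y$ is almost one-to-one and $Y$ is $\F$-minimal, then $O(x)$ maps onto $Y$. It therefore contains all singleton fibers, and being closed, it equals $X$. Finally, a closed subset of an inverse limit that maps onto every stage of the tower is the whole space.
\end{proof}

\subsection{Group extensions}

The next lemma is the heart of Theorem \ref{thm:B}. Attaching a subgroup of $K$ to a closed set is a familiar device in the study of group extensions; compare the disjointness arguments in \cite{Furstenberg67}. Our sets $O(x)$ need not be $T$-invariant, and it is the way $T$ permutes them that produces an equicontinuous factor.

\begin{lemma}\label{lem:group}
Let $\pi:X\to Y$ be a group extension of minimal systems. If $Y$ is $\F$-minimal, then so is $X$.
\end{lemma}

\begin{proof}
Let $K$ be the group of the extension. We have $O(xk)=O(x)k$ for $k\in K$, and each set $O(x)$ meets every fiber of $\pi$. Thus
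\[
H_x=\{k\in K\mid xk\in O(x)\}
\]
is nonempty and closed. If $k,l\in H_x$, then $xkl\in O(x)l=O(xl)\subseteq O(x)$ by \eqref{eq:transitive}. So $H_x$ is a closed subsemigroup of a compact group, and hence a subgroup. In particular, $x\in O(x)$.

We claim that the sets $O(x)$ partition $X$. Let $x'\in O(x)$. The set $O(x')$ contains some point $xk$, and $k\in H_x$ by \eqref{eq:transitive}. Then $xk^{-1}\in O(x)$, so
\[
x\in O(x)k=O(xk)\subseteq O(x').
\]
Applying \eqref{eq:transitive} in both directions gives $O(x')=O(x)$, which proves the claim.

Fix $x\in X$, and put $Z=O(x)$ and $H=H_x$. The sets $Zk=O(xk)$ cover $X$, any two are equal or disjoint, and $Zk=Zl$ exactly when $Hk=Hl$. We may therefore define
\[
\varphi:X\to H\backslash K,\qquad \varphi(zk)=Hk\quad(z\in Z,\ k\in K).
\]
This map is continuous because the continuous surjection $Z\times K\to X$ is a quotient map.

Choose $a\in K$ with $Tx\in Za$. Then $TZ=O(Tx)=Za$, so $T(Zk)=Zak$ for all $k$. It follows that $Q(Hk)=Hak$ is a well-defined homeomorphism of $H\backslash K$ and that $\varphi\circ T=Q\circ\varphi$. The map $Q$ commutes with the right action of $K$. It therefore preserves the sets
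\[
\{(\xi,\xi g)\mid \xi\in H\backslash K,\ g\in V\},\qquad V\text{ a neighborhood of the identity in }K,
\]
which form a base of neighborhoods of the diagonal. Thus $(H\backslash K,Q)$ is a minimal equicontinuous system.

By Lemma \ref{lem:easy}, $O(\varphi x)$ is all of $H\backslash K$. But $O(\varphi x)=\varphi(Z)$ is a single point. Hence $H=K$ and $Z=X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:group} and closure under factors, $\F$-minimality passes to isometric extensions. Lemma \ref{lem:easy}, Theorem \ref{thm:veech}, and transfinite induction now show that every point-distal system $(X,T)$ is $\F$-minimal. Given $x\in X$ and a nonempty open $U\subseteq X$, choose $p\in\overline\F$ with $T^px\in U$. The ultrafilter $p$ contains $R(x,U)$ and every $A\in\F$, so $A\cap R(x,U)\neq\emptyset$.
\end{proof}

\begin{example}
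Suppose that $(x_i)\subseteq\N$ satisfies $\sum_i\|x_i\beta\|=\infty$ for every nonzero $\beta\in\T$. Then $\mathrm{FS}(x_i)_{i\ge1}$ is dynamically thick for point-distal systems.

Indeed, the tails $\mathrm{FS}(x_i)_{i\ge m}$ generate an idempotent filter $\G$. For $\alpha\in\T^d$, the limits of $n\alpha$ along members of $\overline\G$ form a closed subgroup of $\overline{\Z\alpha}$. If this subgroup were proper, a character vanishing on it would give a nonzero $\beta\in\T$ with $\|n\beta\|<1/4$ throughout some tail. Summing the positive and the negative representatives of the $x_i\beta$ separately would then give $\sum_i\|x_i\beta\|<\infty$. So the members of $\G$ are Bohr dense, and Theorem \ref{thm:B} applies.
\end{example}

\section{A non-recurrent set with dense distal orbits}\label{sec:construction}

To apply Theorem \ref{thm:B}, we look for a non-recurrent set of the form $1+F_1+F_2+\cdots$, where the finite sets $F_j$ meet more and more Bohr sets. The examples in \cite{Kriz,Griesmer} exploit the fact that changing a few of many coordinates barely affects their normalized sum. We use this at infinitely many scales at once, taking the coordinates to be increments of a planar Brownian motion. Time $1$ nearly negates the path. A time in $F_j$ rotates at most $j$ very short increments and nearly fixes the rest.

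\subsection{Bohr--Hamming balls}

Call $\theta\in\T^N$ \emph{independent} if $m\cdot\theta\neq0$ in $\T$ for all nonzero $m\in\Z^N$. Independent vectors are dense in $\T^N$. The next lemma is a form of the Bohr density of the Bohr--Hamming balls of Griesmer \cite{Griesmer}. We include a proof.

\begin{lemma}\label{lem:hamming}
Let $\theta\in\T^N$ be independent, let $d\in\N$, and let $\eta>0$. There is a finite set $F\subseteq\N$ such that
\begin{enumerate}
\item[(a)] for each $n\in F$, we have $\|n\theta_b\|<\eta$ for all but at most $d$ indices $b$; and
\item[(b)] $F$ meets $B(c,\alpha,1/d)$ for all $\alpha\in\T^d$ and all integers $c$ with $|c|\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Membership of a given $n$ in $B(c,\alpha,1/d)$ is an open condition on $\alpha$. By compactness of $\T^d$, it suffices to find, for each fixed $c$ and $\alpha$, one $n\in B(c,\alpha,1/d)$ satisfying the condition in (a).

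Let $G\subseteq\T^N\times\T^d$ be the closure of $\{n(\theta,\alpha)\mid n\in\N\}$, which is a subgroup, and let
\[
\Lambda=\{m\in\Z^N\mid m\cdot\theta=\ell\cdot\alpha\text{ for some }\ell\in\Z^d\}.
\]
By duality, $(\zeta,0)\in G$ if and only if $m\cdot\zeta=0$ for all $m\in\Lambda$. The map $m\mapsto m\cdot\theta$ embeds $\Lambda$ in an abelian group with $d$ generators, so $\Lambda$ has rank $r\le d$.

Take a basis $m_1,\ldots,m_r$ of $\Lambda$ and a set $I$ of $r$ coordinates on which these vectors form a nonsingular matrix. The map $\xi\mapsto(m_i\cdot\xi)_{i\le r}$ sends $\T^I$ onto $\T^r$. Hence there is $\xi\in\T^N$, vanishing outside $I$, with $m\cdot(\xi-c\theta)=0$ for all $m\in\Lambda$. It follows that
\[
(\xi,c\alpha)=(\xi-c\theta,0)+c(\theta,\alpha)\in G.
\]
Any $n\in\N$ for which $n(\theta,\alpha)$ is close enough to $(\xi,c\alpha)$ has the required properties.
\end{proof}

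\subsection{The construction}

\begin{proposition}\label{prop:blocks}
Let $\eps>0$. There are finite sets $F_1,F_2,\ldots\subseteq\N_0$, each containing $0$, with the following properties.
\begin{enumerate}
\item[(a)] The set $F_j$ meets $B(c,\alpha,1/j)$ for all $\alpha\in\T^j$ and $|c|\le j$.
\item[(b)] For every $J\in\N$, there are an invertible measure preserving system $(X,\mu,T)$ and a set $E$ with $\mu(E)\ge1/2-\eps$ such that $E\cap T^{-n}E=\emptyset$ for all $n$ in
\[
S_J=1+F_1+\cdots+F_J.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_j=\eps2^{-j}/(2j+2)$. Choose integers $N_0=1,N_1,N_2,\ldots$, each dividing the next, such that
\begin{equation}\label{eq:N}
\frac{8}{N_jt_j^4}\le\eps2^{-j-1}\qquad(j\ge1).
\end{equation}
Let $\mathcal{I}_j$ be the partition of $[0,1)$ into $N_j$ equal intervals. For $j\ge1$ and $b\in\mathcal{I}_j$, let $b^-$ be the interval of $\mathcal{I}_{j-1}$ that contains $b$.

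We choose vectors $\theta^{(j)}\in\T^{\mathcal{I}_j}$ and the sets $F_j$ inductively, starting from $\theta^{(0)}=1/2$ and $S_0=\{1\}$. Since $S_{j-1}$ is finite, there is an independent vector $\theta^{(j)}$ such that
\begin{equation}\label{eq:refine}
\big|e(m\theta^{(j)}_b)-e(m\theta^{(j-1)}_{b^-})\big|\le\frac1{N_j}\qquad\text{for all }m\in S_{j-1},\ b\in\mathcal{I}_j.
\end{equation}
Apply Lemma \ref{lem:hamming} to $\theta^{(j)}$ with $d=j$ and $\eta=1/(2\pi N_j)$, and adjoin $0$ to the resulting set to obtain $F_j$. Then (a) holds, and every $f\in F_j$ satisfies
\begin{equation}\label{eq:hamming}
\sum_{b\in\mathcal{I}_j}\big|e(f\theta^{(j)}_b)-1\big|\le2j+1.
\end{equation}

To prove (b), fix $J$. Let $X=\C^{\mathcal{I}_J}$, and let $\mu$ be the measure under which the real and imaginary parts of all coordinates are independent centered Gaussians of variance $1/N_J$. The map
\[
(Tw)_b=e(\theta^{(J)}_b)\,w_b
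\]
is invertible and preserves $\mu$. For $w\in X$, $0\le j\le J$, and $b\in\mathcal{I}_j$, let $w(b)$ be the sum of the coordinates of $w$ indexed by subintervals of $b$. Let $h(w)$ be the real part of the sum of all coordinates. Define
\[
E=\big\{w\in X\;\big|\;h(w)>\eps,\text{ and }|w(b)|\le t_j\text{ for all }1\le j\le J,\ b\in\mathcal{I}_j\big\}.
\]

The variable $h$ is a standard Gaussian, so $\mu(h>\eps)\ge1/2-\eps/2$. For $b\in\mathcal{I}_j$, we have $\int|w(b)|^4\,d\mu=8/N_j^2$. By Markov's inequality and \eqref{eq:N},
\[
\mu(E)\ge\frac12-\frac\eps2-\sum_{j=1}^JN_j\cdot\frac{8}{N_j^2t_j^4}\ge\frac12-\eps.
\]

Now fix $w\in E$. For $0\le j\le J$, put
\[
h_j(n)=\Re\sum_{b\in\mathcal{I}_j}w(b)\,e(n\theta^{(j)}_b).
\]
Then $h_0(1)=-h(w)$ and $h_J(n)=h(T^nw)$. Let $1\le j\le J$, $m\in S_{j-1}$, and $f\in F_j$. Since $w(\cdot)$ is additive and $|w(b)|\le t_j$ for $b\in\mathcal{I}_j$, the estimates \eqref{eq:refine} and \eqref{eq:hamming} give
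\[
|h_j(m)-h_{j-1}(m)|\le t_j,\qquad|h_j(m+f)-h_j(m)|\le(2j+1)t_j.
\]
Thus $|h_j(m+f)-h_{j-1}(m)|\le\eps2^{-j}$. For $n=1+f_1+\cdots+f_J\in S_J$, summing this over $j$ yields
\[
h(T^nw)=h_J(n)\le h_0(1)+\eps=-h(w)+\eps<0.
\]
Hence $T^nw\notin E$, which proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take the sets $F_j$ from Proposition \ref{prop:blocks}, and define
\[
P_m=\N\cap\bigcup_{J\ge m}(F_m+\cdots+F_J),\qquad S=\bigcup_{J\ge1}S_J.
\]
Because $0\in F_j$, the sets $P_m$ decrease, the sets $S_J$ increase, and $P_m\supseteq F_j\setminus\{0\}$ for all $j\ge m$. Any Bohr set contains, for all large $j$, a set of the form in Proposition \ref{prop:blocks}(a), so each $P_m$ is Bohr dense.

Let $\F$ be the filter generated by the sets $P_m$. If $n\in P_m$ lies in $F_m+\cdots+F_J$, then $P_m-n\supseteq P_{J+1}$. Hence $\F$ is idempotent. By Theorem \ref{thm:B}, the set $P_1$ is dynamically thick for point-distal systems. So is $S\supseteq1+P_1$, since the orbit of $x$ along $1+P_1$ is the orbit of $Tx$ along $P_1$.

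It remains to find a dense set with no difference in $S$. Consider the decreasing closed sets
\[
\Sigma_J=\big\{\omega\in\{0,1\}^\Z\;\big|\;\omega(m)\omega(m+n)=0\text{ for all }m\in\Z,\ n\in S_J\big\}.
\]
Coding the visits to $E$ in Proposition \ref{prop:blocks}(b) gives a shift-invariant probability measure on $\Sigma_J$ under which the cylinder $\{\omega(0)=1\}$ has measure at least $1/2-\eps$. A weak$^*$ limit point of these measures is supported on $\bigcap_J\Sigma_J$ and satisfies the same bound. By the pointwise ergodic theorem, there is $\omega\in\bigcap_J\Sigma_J$ for which
\[
A=\{n\in\N\mid\omega(n)=1\}
\]
has asymptotic density at least $1/2-\eps$. By the definition of $\Sigma_J$, we have $S\subseteq\N\setminus(A-A)$.
\end{proof}

\section{Proximal extensions: proof of Theorem \ref{thm:C}}\label{sec:proximal}

Pavlov \cite{Pavlov} showed that a set of zero upper Banach density can be avoided by the return times of a point in a minimal system. The following block construction is in the same spirit. The added requirement that one word occupy a majority of the positions makes the system a proximal extension of an odometer.

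\begin{lemma}\label{lem:proximal}
Let $D\subseteq\N$ have zero upper Banach density. There are a minimal proximal extension $(X,T)$ of a group rotation, a point $x\in X$, and a neighborhood $U$ of $x$ with $R(x,U)\cap D=\emptyset$.
\end{lemma}

\begin{proof}
We define lengths $L_j$, sets of words $\W_j\subseteq\{0,1\}^{L_j}$, and distinguished words $w_j\in\W_j$. A \emph{$j$-slot} is an interval $[mL_j,(m+1)L_j)$ with $m\in\Z$. A word \emph{fits} a slot if, when written there, it has a $0$ at every element of $D$. We maintain the following condition: every $j$-slot is fitted by some word of $\W_j$, and $w_j$ fits $[0,L_j)$. It holds for $L_0=1$, $\W_0=\{0,1\}$, and $w_0=1$.

Given stage $j$, choose $M>4|\W_j|$ so large that fewer than $M/4$ of any $M$ consecutive $j$-slots meet $D$. Put $L_{j+1}=ML_j$. Let $\W_{j+1}$ consist of those concatenations of $M$ words from $\W_j$ that use every word of $\W_j$ and use $w_j$ more than $M/2$ times.

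To fit a $(j+1)$-slot, first fill its $j$-slots that meet $D$ with words that fit them. Next write each word of $\W_j$ in one of the other $j$-slots, avoiding the first, and fill the rest with $w_j$. For the slot $[0,L_{j+1})$, we may use $w_j$ in the first position. Call the resulting word $w_{j+1}$. This completes the induction.

Let $Z=\varprojlim\Z/L_j\Z$. Let $X'$ be the set of pairs $(\omega,z)\in\{0,1\}^\Z\times Z$ such that
\[
\omega|_{[n,n+L_j)}\in\W_j\qquad\text{whenever }j\ge0\text{ and }n+z\equiv0\pmod{L_j}.
\]
This set is closed, nonempty by compactness, and invariant under the homeomorphism $T(\omega,z)=(\sigma\omega,z+1)$. Let $X$ be a minimal subset of $X'$.

Any two words of $\W_{j+1}$ have $w_j$ in a common position. Hence two points of $X$ with the same $z$ agree on arbitrarily long intervals of positive integers, and $X\to Z$ is proximal.

Every word of $\W_{j+1}$ uses $w_j$. So $X$ contains a point with $z\equiv0\pmod{L_j}$ and $\omega|_{[0,L_j)}=w_j$. Since $w_j$ is a prefix of $w_{j+1}$, a limit of such points is a point $x=(\omega,0)$ with $\omega|_{[0,L_j)}=w_j$ for all $j$. Then $\omega(0)=1$ and $\omega$ vanishes on $D$. Take $U$ to be the set of points of $X$ with symbol $1$ at position $0$.
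\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $E$ be a set of positive measure in a measure preserving system. We first recall the proof of F{\o}lner's theorem. The sequence $\mu(E\cap T^{-n}E)$ is the Fourier transform of a positive measure on $\T$ with mass at least $\mu(E)^2$ at $0$. The real part of the transform of the atomic part exceeds $\mu(E)^2/2$ on some Bohr set $B(0,\alpha,\eta)$ with $\alpha\in\T^d$. By Wiener's lemma, the transform of the continuous part has modulus less than $\mu(E)^2/2$ outside a set $D$ of zero upper Banach density. Thus
\[
B(0,\alpha,\eta)\setminus D\subseteq R(E,E).
\]

Take $X\to Z$, $x$, and $U$ from Lemma \ref{lem:proximal}, and rotate $\T^d$ by $\alpha$. By (U5), the orbit closure of $(x,0)$ in $X\times\T^d$ is minimal. It is a proximal extension of its image in $Z\times\T^d$, which is a minimal group rotation. The return times of $(x,0)$ to $U\times\{\xi\mid\|\xi\|<\eta\}$ lie in $B(0,\alpha,\eta)\setminus D$. Every set as in the theorem therefore meets $R(E,E)$.
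\end{proof}

\section{The structure of dynamically central piecewise syndetic sets}\label{sec:structure}

Theorem \ref{thm:D} rests on two lemmas. The first models countably many piecewise syndetic parts of $A$ in a single minimal system. The second separates these parts by their $2$-adic valuations.

\subsection{Building a minimal system from local pieces}

\begin{lemma}\label{lem:model}
Let $A\subseteq\N$, and let $u\in K(\beta\N)$ be idempotent. Suppose that $A\cap R(y,W)$ is piecewise syndetic for every system $(Y,T)$, every $y\in Y$ with $T^uy=y$, and every neighborhood $W$ of $y$. Then $A$ satisfies condition (2) of Theorem \ref{thm:D}.
\end{lemma}

\begin{proof}
Let $\Omega=\{0,1\}^{\N_0}$ with a compatible metric. We construct points $\omega_i\in\Omega$ fixed by $\sigma^u$, thick sets $H_i$, and integers $n_i$ inductively.

Given $\omega_1,\ldots,\omega_{i-1}$, let $A_i$ be the set of $n\in A$ such that $\sigma^n\omega_k$ is within $1/i$ of $\omega_k$ for all $k<i$. The tuple $(\omega_k)_{k<i}$ is fixed by $u$, so $A_i$ is piecewise syndetic. (For $i=1$, use the one-point system.) By (U1), there are a minimal left ideal $L$ and $p\in L$ with $A_i\in p$. By (U3), there is an idempotent $v\in L$ with $u+v=v$. Define
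\[
\omega_i=\sigma^v1_{A_i},\qquad H_i=\{n\in\N\mid\omega_i(n)=1_{A_i}(n)\}.
\]
Then $\sigma^u\omega_i=\omega_i$. For every $q\in L$, we have $\sigma^q\omega_i=\sigma^{q+v}1_{A_i}=\sigma^q1_{A_i}$, and comparing zeroth coordinates gives $H_i\in q$. So $H_i$ is thick by (U1). Also $A_i\cap H_i\in p$, so we can choose $n_i\in A_i\cap H_i$.

The point $x=(\omega_1,\omega_2,\ldots)\in\Omega^\N$ is fixed by $u$ under the diagonal shift $T$. By (U2), it lies in a minimal subsystem $X$. Let $V_i$ be the set of points of $X$ whose $i$th component has symbol $1$ at position $0$. Then
\[
R(x,V_i)\cap H_i=A_i\cap H_i\subseteq A.
\]
Moreover, $T^{n_i}x\in V_i$, and $T^{n_i}x\to x$ by the definition of $A_i$. Hence $x\in\overline{\bigcup_iV_i}$.
\end{proof}

\subsection{Separating the pieces}

\begin{lemma}\label{lem:separate}
In Theorem \ref{thm:D}, condition (2) implies condition (3).
\end{lemma}

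\begin{proof}
Let $\Z_2$ be the $2$-adic integers with the map $z\mapsto z+1$, and let $X'$ be a minimal subsystem of $X\times\Z_2$. It projects onto $X$. The closure of the open set $X'\cap(\bigcup_iV_i\times\Z_2)$ has a closed projection containing $\bigcup_iV_i$, so it contains a point $x'=(x,z)$.

The orbit of $x'$ is dense in $X'$. We can therefore find $n_k,i_k\in\N$ such that
\[
T^{n_k}x\in V_{i_k}\qquad\text{and}\qquad(T^{n_k}x,z+n_k)\to(x,z).
\]
In particular, $n_k\to0$ in $\Z_2$. After passing to a subsequence, the $n_k$ have distinct $2$-adic valuations. Let $D_k\subseteq\Z_2$ be the set of elements with the same valuation as $n_k$. These sets are clopen and pairwise disjoint.

The point $x'$ lies in the closure of the open set $U=X'\cap\bigcup_k\big(V_{i_k}\times(z+D_k)\big)$. By Theorem \ref{thm:known}(a),
\[
B=R(x',U)=\bigcup_k\big(R(x,V_{i_k})\cap D_k\big)
\]
is dynamically central syndetic. Put $C=A\cup(\N\setminus B)$. Since $A=(A\cup B)\cap C$, it suffices to prove that $C$ is dynamically thick.

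Suppose it is not. Then there are a point $y$ of a minimal system and a nonempty open set $W$ with $R(y,W)\subseteq B\setminus A$. For some $k$, the set
\[
R(y,W)\cap D_k=R\big((y,0),W\times D_k\big)
\]
is nonempty. By (U5), it is syndetic, so it meets $H_{i_k}$. It is also contained in $B\cap D_k\subseteq R(x,V_{i_k})$. Thus $R(y,W)$ meets $R(x,V_{i_k})\cap H_{i_k}\subseteq A$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:D} and \ref{thm:E}}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(1)$\implies$(2). Write $A=B\cap C$, where $C$ is a set of pointwise recurrence and $B\supseteq R(x_0,U_0)$ for a uniformly recurrent point $x_0$ and a neighborhood $U_0$ of it. By (U2), some idempotent $u\in K(\beta\N)$ fixes $x_0$. If $u$ also fixes $y$ and $W$ is a neighborhood of $y$, then $(x_0,y)$ is uniformly recurrent, so $B\cap R(y,W)\in\dcS$. By Theorem \ref{thm:known}(b), the set $A\cap R(y,W)$ is piecewise syndetic. Now apply Lemma \ref{lem:model}.

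(2)$\implies$(3). This is Lemma \ref{lem:separate}.

(3)$\implies$(1). Dynamically thick sets are sets of pointwise recurrence.

(2)$\implies$(4). Let $L$ be a minimal left ideal, and let $\pi:L\to X$ be the factor map $q\mapsto T^qx$ from (U4). By compactness, the closure of $\pi^{-1}(\bigcup_iV_i)$ contains a point $u$ with $\pi(u)=x$. Note that $\pi(n+u)=T^nx$.

Every open neighborhood $W$ of $u$ in $L$ meets some $\pi^{-1}V_i$. For this $i$, the set
\[
R(u,W)\cap R(x,V_i)=R(u,W\cap\pi^{-1}V_i)
\]
is syndetic, so $A\cap R(u,W)$ is piecewise syndetic. By (U1) and compactness, some $p\in\overline{K(\beta\N)}$ contains all of the sets $A\cap R(u,W)$. Then $A\in p$, and $p+u$, the limit of $n+u$ along $p$, equals $u$.

(4)$\implies$(2). By (U3), $u$ lies in a subgroup of $K(\beta\N)$. Adding its inverse on the right of the identity $p+u=u$, we may assume that $u$ is idempotent. If $T^uy=y$, then $T^py=T^{p+u}y=y$. Hence $A\cap R(y,W)\in p$ for every neighborhood $W$ of $y$, and this set is piecewise syndetic by (U1). Apply Lemma \ref{lem:model}.
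\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Take $x$, $V_i$, and $H_i$ as in Theorem \ref{thm:D}(2). If $n\in R(x,V_i)$, then $V_i$ is a neighborhood of $T^nx$ and
\[
A-n\supseteq R(T^nx,V_i)\cap(H_i-n).
\]
By Theorem \ref{thm:known}(c), the set $A-n$ is central. This holds for all $n\in R(x,\bigcup_iV_i)$, which is dynamically central syndetic by Theorem \ref{thm:known}(a). Thus $\dcPS\subseteq\dcS+\central$. The other two inclusions follow from $\dcS\subseteq\central\subseteq\dcPS$.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Distal systems}

The set $E$ in Proposition \ref{prop:blocks} omits the region where $h$ is near zero. Our construction therefore gives a dense set but not a finite coloring, and it does not address the following question.

\begin{question}
If $A\subseteq\N$ is syndetic, must $A-A$ contain the return times of a point of a minimal distal system to one of its neighborhoods?
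\end{question}

With rotations in place of distal systems, this is the question popularized by Katznelson \cite{Katznelson}.

The proof of Theorem \ref{thm:A}, together with Theorem \ref{thm:C}, shows that Theorem \ref{thm:B} fails for some proximal extensions of rotations. It is possible that it fails for every minimal homeomorphism that it does not cover.

\begin{question}
Suppose that a minimal homeomorphism is $\F$-minimal for every idempotent filter $\F$ whose members are Bohr dense. Must it be point-distal?
\end{question}

\subsection{Finite sums}

Glasscock and Le \cite[Section 7.2]{GL2} recall the long-standing problem of whether polynomial multiple return-time sets are IP$_0^*$. We make no progress on it here. Its simplest case, which concerns single recurrence, is discussed in \cite[Section 5]{Farhangi}.

\end{document}
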